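\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\XX}{\mathbb X}
\newcommand{\YY}{\mathbb Y}
\newcommand{\nm}[1]{\lVert #1\rVert}

\title{A short derivation of a Boussinesq-Navier-Stokes type system from fluid-kinetic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

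\begin{abstract}
We give a short proof of Ertzbischoff's theorem on the global hydrodynamic limit of the Vlasov-Navier-Stokes system with gravity in a half-space. We follow each particle only until the fluid velocity has been too large or too irregular along its path. The force exerted by the remaining particles is small and decays in time for elementary reasons, and a weak-strong comparison shows that no particle is ever discarded. No bootstrap argument is needed. The result holds for all weak solutions, under weaker assumptions than the original ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the Vlasov-Navier-Stokes system with gravity in the half-space $\Omega:=\R^2\times(0,+\infty)$:
\begin{equation}\label{VNS}\tag{VNS$_\eps$}
\left\{\begin{aligned}
\partial_tf_\eps+v\cdot\nabla_xf_\eps+\frac1\eps\dv_v\big[f_\eps(u_\eps-v-e_3)\big]&=0,\\
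\partial_tu_\eps+(u_\eps\cdot\nabla)u_\eps-\Delta u_\eps+\nabla\pi_\eps&=F_\eps:=j_\eps-\rho_\eps u_\eps,\\
\dv u_\eps&=0,
\end{aligned}\right.
\end{equation}
where $e_3:=(0,0,1)$, $\rho_\eps:=\int f_\eps\dd v$ and $j_\eps:=\int vf_\eps\dd v$. It models small particles, with distribution $f_\eps(t,x,v)\ge0$, which settle in a fluid of velocity $u_\eps(t,x)$. The parameter $\eps\in(0,1]$ measures their inertia, and $F_\eps$ is the Brinkman force. The fluid sticks to the wall and the particles are absorbed by it:
\[
u_\eps=0\ \text{ on }\{x_3=0\},\qquad f_\eps=0\ \text{ on }\{x_3=0,\ v_3>0\}.
\]
As $\eps\to0$, one expects to find the Boussinesq-Navier-Stokes type system
\begin{equation}\label{BNS}\tag{BNS}
\left\{\begin{aligned}
\partial_t\rho+\dv\big[\rho(u-e_3)\big]&=0,\\
\partial_tu+(u\cdot\nabla)u-\Delta u+\nabla\pi&=-\rho e_3,\\
\dv u=0,\qquad u|_{x_3=0}&=0.
\end{aligned}\right.
\end{equation}
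Han-Kwan and Michel \cite{HKM} asked whether this limit holds for large times. Ertzbischoff \cite{Er} gave the following answer, stated here informally.

\begin{theorem}[\cite{Er}]
If the initial data are small, regular and localized, uniformly in $\eps$, then for any weak solutions of \eqref{VNS} the pair $(u_\eps,\rho_\eps)$ converges on every bounded time interval to a strong solution of \eqref{BNS}.
\end{theorem}

Our purpose is to give a much shorter proof. The precise statements are Theorems \ref{thm:conv} and \ref{thm:rate} below. No result of \cite{Er} is used.

\subsection{Formal limit}
Set
\[
G_\eps:=F_\eps+\rho_\eps e_3=\int_{\R^3}f_\eps\,(v+e_3-u_\eps)\dd v .
\]
Conservation of mass, $\partial_t\rho_\eps+\dv j_\eps=0$, shows that $(u_\eps,\rho_\eps)$ solves
\begin{equation}\label{pert}
\left\{\begin{aligned}
\partial_t\rho+\dv\big[\rho(u-e_3)\big]&=-\dv G,\\
\partial_tu+(u\cdot\nabla)u-\Delta u+\nabla\pi&=-\rho e_3+G,\qquad \dv u=0,
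\end{aligned}\right.
\end{equation}
with $G=G_\eps$. Friction drives $v$ to $u_\eps-e_3$ in a time of order $\eps$, so $G_\eps$ should vanish in the limit. For $G=0$, the system \eqref{pert} is \eqref{BNS}.

\subsection{Definitions and notations}
We write $\nm{\cdot}_r$ for the norm of $L^r(\Omega)$, and we endow intersections of spaces with the sum of the norms. The spaces $L^r_{\dv}$ and $H^1_{0,\dv}$ are the closures, in $L^r(\Omega)$ and $H^1(\Omega)$, of the divergence free fields in $C_c^\infty(\Omega)$. Elements of $H^1_0(\Omega)$ are extended by zero to $\R^3$, and $H^{-1}$ is the dual of $H^1_0(\Omega)$. We denote by $\mathbb P$ the Leray projection and by $A=-\mathbb P\Delta$ the Stokes operator, written $A_r$ when it acts on $L^r_{\dv}$. For $z=(x,v)\in\Omega\times\R^3$ and a function $k=k(z)$, we set
\[
\langle z\rangle:=1+x_3+|v|,\qquad \nm{k}_{L^1_vL^r_x}:=\int_{\R^3}\nm{k(\cdot,v)}_r\dd v.
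\]
An exponent $p>3$ is fixed throughout, and $a\lesssim b$ means $a\le Cb$ with $C$ depending at most on $p$.

\begin{definition}[Weak solutions]\label{def:weak}
Let $u^0\in L^2_{\dv}$ and $0\le f^0\in L^1\cap L^\infty(\Omega\times\R^3)$. A weak solution of \eqref{VNS} with these data is a pair $(u,f)$ such that
\[
u\in L^\infty_{\rm loc}(\R^+;L^2_{\dv})\cap L^2_{\rm loc}(\R^+;H^1_{0,\dv}),\quad
0\le f\in L^\infty_{\rm loc}(\R^+;L^1\cap L^\infty),\quad |v|^2f\in L^\infty_{\rm loc}(\R^+;L^1),
\]
and such that the following holds.
\begin{itemize}
\item Let $b:=\big(v,\eps^{-1}(u-v-e_3)\big)$. For all $\psi\in C_c^\infty([0,\infty)\times\overline\Omega\times\R^3)$ vanishing on $S:=\{x_3=0,\ v_3\le0\}$,
\begin{equation}\label{weakV}
\int_0^\infty\!\!\int_{\Omega\times\R^3}f\,(\partial_t\psi+b\cdot\nabla_z\psi)\dd z\dd t+\int_{\Omega\times\R^3}f^0\psi(0)\dd z=0.
\end{equation}
\item The field $u$ is a Leray solution of the Navier-Stokes equations with datum $u^0$ and force $F=j-\rho u\in L^2_{\rm loc}(\R^+;(H^1_{0,\dv})')$. In particular, for all $t\ge0$,
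\[
\tfrac12\nm{u(t)}_2^2+\int_0^t\nm{\nabla u}_2^2\dd s\le\tfrac12\nm{u^0}_2^2+\int_0^t\!\!\int_\Omega F\cdot u\dd x\dd s.
\]
\end{itemize}
\end{definition}

The weak solutions of \cite{Er} belong to this class, since their energy-dissipation inequality bounds $|v|^2f$ in $L^\infty_{\rm loc}L^1$. For their existence, see \cite[Appendix]{E}.

\begin{definition}[Strong solutions]
A strong solution of \eqref{BNS}, or of \eqref{pert}, is a distributional solution with data $u^0\in L^2_{\dv}$, $\rho^0\in L^1\cap L^\infty(\Omega)$ such that
\[
u\in L^\infty_{\rm loc}(\R^+;H^1_{0,\dv})\cap L^2_{\rm loc}(\R^+;H^2)\cap L^1_{\rm loc}(\R^+;W^{1,\infty}),\qquad 0\le\rho\in L^\infty_{\rm loc}(\R^+;L^\infty).
\]
\end{definition}
As usual, $u$ and $\rho$ are taken weakly continuous in time.

\subsection{Assumptions and main results}
Let $M\ge1$ and $\eta\in(0,1]$. We make two assumptions on the data $(u^0_\eps,f^0_\eps)$, for each $\eps$ under consideration.

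\begin{assumption}[Uniform bounds]\label{A1}
We have $u^0_\eps\in H^1_{0,\dv}\cap D(A_p^{1/2})$ and
\[
\nm{u_\eps^0}_{H^1}+\nm{A^{1/2}u^0_\eps}_p\le M,\qquad \nm{\langle z\rangle^3f^0_\eps}_{L^1_v(L^1_x\cap L^\infty_x)}\le M.
\]
\end{assumption}

\begin{assumption}[Smallness]\label{A2}
We have $\nm{u^0_\eps}_2+\nm{(1+|v|)f^0_\eps}_{L^1_vL^2_x}\le\eta$.
\end{assumption}

In both theorems below, $\eta=\eta(p,M)$ is the constant fixed in Subsection \ref{ss:trunc}, and $(u_\eps,f_\eps)$ is any weak solution of \eqref{VNS} whose data satisfy Assumptions \ref{A1}--\ref{A2}.

\begin{theorem}\label{thm:conv}
Suppose that $u^0_\eps\rightharpoonup u^0$ weakly in $L^2(\Omega)$ and $\rho^0_\eps\rightharpoonup\rho^0$ weakly-$*$ in $L^\infty(\Omega)$ as $\eps\to0$. Then there is a strong solution $(u,\rho)$ of \eqref{BNS} with data $(u^0,\rho^0)$ such that, along a subsequence and for all $T>0$,
\[
u_\eps\to u\ \text{ in }L^2(0,T;L^2_{\rm loc}(\overline\Omega)),\qquad \rho_\eps\rightharpoonup\rho\ \text{ weakly-$*$ in }L^\infty((0,T)\times\Omega).
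\]
\end{theorem}

\begin{theorem}\label{thm:rate}
Let $(u,\rho)$ be any strong solution of \eqref{BNS}, with data $(u^0,\rho^0)$. For all $\eps\in(0,1]$ and $t\ge0$,
\[
\nm{u_\eps(t)-u(t)}_2+\nm{\rho_\eps(t)-\rho(t)}_{H^{-1}}\lesssim e^{(3+\nm{\rho^0}_\infty)t}\Big(\nm{u^0_\eps-u^0}_2+\nm{\rho^0_\eps-\rho^0}_{H^{-1}}+M^2\eps^{1/2}\Big).
\]
\end{theorem}

\begin{remark}
These statements contain \cite[Theorems 1.6 and 1.7]{Er}. Let us compare the hypotheses.
\begin{enumerate}
\item Assumption (A2-a) of \cite{Er} bounds $u^0_\eps$ in $H^1$ and in the real interpolation space $(L^p_{\dv},D(A_p))_{1-1/p,p}$. The latter embeds in $D(A_p^{1/2})$ because $1-1/p>1/2$ (see \cite{Lun}). It also bounds $(1+x_3^q)(1+|v|^q)f^0_\eps$ in $L^1_v(L^1_x\cap L^\infty_x)$ for some $q>3$. So it implies Assumption \ref{A1}, after multiplying $M$ by a constant.
\item Assumption (A3-b) of \cite{Er} requires the total energy and $\nm{(1+|v|)f^0_\eps}_{L^1_vL^2_x}$ to be small, with a threshold depending on $M$. So it implies Assumption \ref{A2}.
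\item We need neither $u_\eps^0\in L^1$, nor the smallness of $u^0_\eps$ in $H^1$, nor a sixth moment of $f^0_\eps$.
\end{enumerate}
For the limit data of Theorem \ref{thm:conv} we have $\nm{\rho^0}_\infty\le M$, so the exponential factor in Theorem \ref{thm:rate} is at most $e^{4Mt}$. Finally, no extraction is actually needed in Theorem \ref{thm:conv} (Remark \ref{rem:unique}).
\end{remark}

\subsection{Panorama of related works}
High friction limits go back to Jabin \cite{Jab} for a reduced model, and to Goudon, Jabin and Vasseur \cite{GJV} for systems with diffusion in velocity. Without diffusion, H\"ofer \cite{Hof} treated the coupling with the steady Stokes equations (see also \cite{HS}), and Han-Kwan and Michel \cite{HKM} treated the Navier-Stokes coupling on the torus without gravity.

The proof of \cite{Er} follows the scheme used in \cite{HKMM,HK,E} to study large times. A smallness bound on $\int\nm{u_\eps}_{W^{1,\infty}}\dd t$ is propagated by a bootstrap. This requires a local regularity theory for weak solutions, an exit geometric condition in the spirit of \cite{GHKM}, the algebraic decay of the fluid energy, time-weighted maximal $L^p$ regularity, and a splitting of $F_\eps$ into six terms. None of these is needed here.

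We do borrow several ideas.
\begin{itemize}
\item That gravity and absorption together produce decay is the key observation of \cite{E,Er}. That a small $L^1_t$ Lipschitz norm controls the density goes back to \cite{BD,HKMM}.
\item The integration by parts in Lemma \ref{lem:G} comes from \cite{HK,HKM}, and the stability estimate in $L^2\times H^{-1}$ follows the last step of \cite{Er}.
\item The control of trajectories by the maximal function of $\nabla u$ is due to Crippa and De Lellis \cite{CDL}. It was applied to uniqueness for the two-dimensional Vlasov-Navier-Stokes system in \cite{HMMM}; see \cite{HMMM3,Dan} for uniqueness in three dimensions.
\item Sorting particles by their initial velocity is the multiphasic point of view, developed in \cite{BEH}.
\item The fluid part rests on Kato's iteration \cite{Kato} and Serrin's weak-strong argument \cite{Ser}.
\end{itemize}
What seems to be new is the stopping argument which ties these together.

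\subsection{Strategy of proof}
The difficulty is circular. To bound $F_\eps$ one needs a Lipschitz fluid velocity, and to obtain a Lipschitz velocity one needs a bound on $F_\eps$. Moreover, a weak solution is not known to be regular even for a short time.

We break the circle by stopping the particles. A particle is called \emph{regular} as long as the maximal function of $\nabla u_\eps$, and the excess of $|u_\eps|$ over $1/4$, have a small integral along its path. Regular particles cannot concentrate, and they fall to the wall at a definite speed. Hence their force is small and decays, whatever $u_\eps$ is. The Navier-Stokes equations driven by this force have a small Lipschitz solution $U$. A particle can then cease to be regular only by meeting large values of $u_\eps-U$, while $u_\eps-U$ is driven only by such particles. Gr\"onwall's lemma gives $u_\eps=U$.

\subsection{Outline of the paper}
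Section \ref{s:traj} studies regular particles and Section \ref{s:NS} contains the small data result for the fluid. Section \ref{s:force} combines the two and estimates $G_\eps$. The theorems are proved in Section \ref{s:conv}. Standard linear facts are collected in the appendices.

In Sections \ref{s:traj}--\ref{s:force}, we fix $\eps\in(0,1]$ and a weak solution $(u,f)$ whose data satisfy Assumptions \ref{A1}--\ref{A2}, and we drop the index $\eps$.

\section{Particle trajectories}\label{s:traj}

\subsection{Lagrangian structure}
The field $b$ belongs to $L^1_{\rm loc}(\R^+;W^{1,1}_{\rm loc}(\R^6))$ and $\dv_zb=-3/\eps$. It also satisfies
\begin{equation}\label{growth}
\frac{|b|}{1+|z|}\in L^1_{\rm loc}(\R^+;L^1(\R^6))+L^\infty(\R^+\times\R^6).
\end{equation}
Indeed, $\iint_{|v|\le|u|}|u|/|v|\dd v\dd x=2\pi\nm u_3^3$, and $u\in L^4_{\rm loc}L^3$. Under these conditions, the DiPerna-Lions theory \cite[Section III]{DPL}, \cite{Amb} provides a measurable flow $Z_t(z)=(X_t,V_t)$ with two properties. For a.e.\ $z=(x,v)$, the curve $t\mapsto Z_t(z)$ is an absolutely continuous solution of $\dot Z=b(t,Z)$, $Z_0=z$. The image of the Lebesgue measure under $Z_t$ is at most $e^{3t/\eps}$ times the Lebesgue measure.

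By Fubini's theorem, a given negligible subset of $\R^+\times\R^6$ is therefore avoided by almost every trajectory at almost every time. Likewise, a given locally integrable function is locally integrable along almost every trajectory. We discard the exceptional $z$ without further mention. Integrating the equation gives
\begin{align}
V_t&=e^{-t/\eps}(v+e_3)-e_3+\frac1\eps\int_0^te^{-(t-s)/\eps}u(s,X_s)\dd s,\label{V}\\
X_t&=x+\eps(1-e^{-t/\eps})(v+e_3)-te_3+\int_0^t(1-e^{-(t-s)/\eps})u(s,X_s)\dd s.\label{X}
\end{align}
In particular,
\begin{equation}\label{Vbound}
|V_t|\le|v|+\frac54+\frac1\eps\int_0^t\big(|u(s,X_s)|-\tfrac14\big)_+\dd s.
\end{equation}

For $z\in\Omega\times\R^3$, let $\sigma(z):=\inf\{t\ge0: X_t\notin\Omega\}$ be the exit time. If $\sigma<\infty$ then $Z_\sigma\in S$, since $t\mapsto X_t$ is $C^1$. Hence $\int_0^\sigma(\partial_t\psi+b\cdot\nabla_z\psi)(t,Z_t)\dd t=-\psi(0,z)$ for every test function in \eqref{weakV}. Integrating against $f^0$, we see that the image of $\one_{t<\sigma}f^0\dd z$ under $Z_t$ solves \eqref{weakV}. Its density lies in $L^\infty_{\rm loc}(L^1\cap L^\infty)$, and solutions in this class are unique (Appendix \ref{app:V}). Thus
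\begin{equation}\label{rep}
\int_{\Omega\times\R^3}\varphi(z)f(t,z)\dd z=\int_{\{t<\sigma\}}\varphi(Z_t)f^0(z)\dd z .
\end{equation}
The same computation with $\psi\in C_c^\infty([0,\infty)\times\Omega)$ gives $\partial_t\rho+\dv j=0$, with initial datum $\int f^0\dd v$.

We set $\nm Y_{f^0}:=\big(\int|Y(z)|^2f^0(z)\dd z\big)^{1/2}$. The classical bound $\rho\lesssim\nm f_{L^\infty}^{2/5}(\int|v|^2f\dd v)^{3/5}$ shows that $\rho\in L^\infty_{\rm loc}(L^1\cap L^{5/3})$. So for every $T$ there is a constant $K$, which may depend on $\eps$, $T$ and the solution, such that
\begin{equation}\label{crude}
\nm{\one_{t<\sigma}\,\varphi(X_t)}_{f^0}\le\nm{\rho(t)}_{3/2}^{1/2}\nm\varphi_6\le K\nm{\nabla\varphi}_2\qquad\text{for a.e. }t\le T\text{ and all }\varphi\in H^1_0(\Omega).
\end{equation}

\subsection{Regular particles: change of variable and absorption}
Let $\mathcal M$ be the Hardy-Littlewood maximal operator on $\R^3$. There is a universal constant $c_0\ge1$ such that, for $\varphi\in H^1(\R^3)$, the function $\varphi^*:=c_0\mathcal M|\nabla\varphi|$ satisfies
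\begin{equation}\label{max}
|\varphi(x)-\varphi(y)|\le|x-y|\big(\varphi^*(x)+\varphi^*(y)\big),\qquad\nm{\varphi^*}_{L^2(\R^3)}\lesssim\nm{\nabla\varphi}_{L^2(\R^3)},
\end{equation}
where $x,y$ are any Lebesgue points of $\varphi$ (see \cite{Stein} and \cite[Appendix A]{CDL}).

\begin{definition}
We set
\[
h(t,x):=u(t)^*(x)+\frac1\eps\big(|u(t,x)|-\tfrac14\big)_+,\qquad \tau(z):=\sup\Big\{t\ge0:\int_0^th(s,X_s)\dd s\le\tfrac18\Big\}.
\]
The particles present at time $t$ are split into the regular ones and the stopped ones:
\[
\cG_t:=\{z: t<\sigma(z),\ t\le\tau(z)\},\qquad\cB_t:=\{z:\tau(z)<t<\sigma(z)\}.
\]
\end{definition}

Since $h\in L^2_{\rm loc}(\R^+;L^2(\R^3))$, it is locally integrable along trajectories. Thus $\int_0^\tau h(s,X_s)\dd s=1/8$ whenever $\tau<\infty$.

\begin{lemma}\label{lem:good}
For all $t\ge0$ and $z\in\cG_t$, we have
\begin{equation}\label{fall}
|V_t|\le|v|+2,\qquad 1+t\le3\langle z\rangle.
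\end{equation}
Moreover, for all $k\ge0$, all $\varphi$ and all conjugate exponents $r,r'\in[1,\infty]$,
\begin{equation}\label{dens}
\int_{\cG_t}k(z)\,|\varphi(X_t)|\dd z\le4\nm k_{L^1_vL^r_x}\nm\varphi_{r'}.
\end{equation}
\end{lemma}

\begin{proof}
The bound on $V_t$ follows from \eqref{Vbound}. Since $|u|\le\frac14+\eps h$ and $\eps\le1$, the third component of \eqref{X} gives
\[
0<(X_t)_3\le x_3+|v|+1-t+\tfrac t4+\tfrac18,
\]
which implies the bound on $t$.

Now fix $v$, and take $z=(x,v)$ and $z'=(x',v)$ in $\cG_t$. Let $\xi_s:=X_s(z)-X_s(z')$. By \eqref{X} and \eqref{max}, for $s\le t$,
\[
|\xi_s-\xi_0|\le\int_0^t\big[h(s',X_{s'}(z))+h(s',X_{s'}(z'))\big]\,|\xi_{s'}|\dd s'\le\tfrac14\sup_{[0,t]}|\xi|.
\]
Hence $\sup_{[0,t]}|\xi|\le\frac43|\xi_0|$, and then $|\xi_t|\ge\frac23|\xi_0|$. So the map $x\mapsto X_t(x,v)$ is injective on the section $\{x:(x,v)\in\cG_t\}$, and its inverse is $\frac32$-Lipschitz. The preimage in this section of a Borel set $E$ therefore has measure at most $(3/2)^3|E|\le4|E|$. Consequently, the $L^{r'}$ norm of $\varphi(X_t(\cdot,v))$ on the section is at most $4\nm\varphi_{r'}$. We conclude by H\"older's inequality in $x$ and integration in $v$.
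\end{proof}

\section{Preliminary results on the Navier-Stokes equations}\label{s:NS}

Let $\XX$ and $\YY$ be the Banach spaces of vector fields on $\R^+\times\Omega$ defined by the norms
\[
\nm U_\XX:=\nm U_{L^\infty(\R^+;L^2_{\dv}\cap L^\infty)}+\nm{\nabla U}_{(L^1\cap L^2)(\R^+;L^\infty)},\qquad \nm N_\YY:=\nm N_{(L^1\cap L^2)(\R^+;L^2\cap L^4)}.
\]

\begin{proposition}\label{prop:NS}
There is a universal $\delta\in(0,1)$ with the following property. Let $u^0\in H^1_{0,\dv}$ and $Q\in\YY$ satisfy $\nm{e^{-tA}u^0}_\XX\le\delta$ and $\nm Q_\YY\le\delta$. Then the problem
\[
\partial_tU+AU=\mathbb P\big(Q-(U\cdot\nabla)U\big),\qquad U(0)=u^0,
\]
has a solution such that $\nm U_\XX\le\frac1{16c_0}$ and
\begin{equation}\label{H1}
\nm{\nabla U}_{L^\infty(\R^+;L^2)}+\nm{(\nabla U,\nabla^2U,\partial_tU)}_{L^2(\R^+\times\Omega)}\lesssim1+\nm{u^0}_{H^1}.
\end{equation}
\end{proposition}

\begin{proof}
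Let $\mathcal IN(t):=\int_0^te^{-(t-s)A}\mathbb PN(s)\dd s$. By \eqref{smooth} in Appendix \ref{app:S},
\[
\nm{e^{-tA}\mathbb P\varphi}_\infty\lesssim\min(t^{-3/8},t^{-3/4})\nm\varphi_{L^2\cap L^4},\qquad\nm{\nabla e^{-tA}\mathbb P\varphi}_\infty\lesssim\min(t^{-7/8},t^{-5/4})\nm\varphi_{L^2\cap L^4}.
\]
The first kernel is in $L^2(\R^+)$ and the second one is in $L^1(\R^+)$. As $e^{-tA}\mathbb P$ is a contraction on $L^2$, Young's inequality in time gives $\nm{\mathcal IN}_\XX\lesssim\nm N_\YY$. H\"older's inequality gives $\nm{(U\cdot\nabla)U'}_\YY\lesssim\nm U_\XX\nm{U'}_\XX$. So, for some universal $C$ and all small $\delta$, the map
\[
U\mapsto e^{-tA}u^0+\mathcal I\big(Q-(U\cdot\nabla)U\big)
\]
is a contraction of the ball of radius $C\delta$ in $\XX$. We choose $\delta$ so that also $C\delta\le\frac1{16c_0}$. The fixed point satisfies $\nm{Q-(U\cdot\nabla)U}_\YY\lesssim1$, and \eqref{H1} follows from the linear estimate \eqref{L2}.
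\end{proof}

\begin{lemma}\label{lem:data}
Under Assumptions \ref{A1}--\ref{A2}, we have $\nm{e^{-tA}u^0}_\XX\le\delta$ if $\eta$ is small enough in terms of $p$ and $M$.
\end{lemma}

\begin{proof}
Let $a(t):=e^{-tA}u^0$. By Appendix \ref{app:S}, we have $\nm a_2\le\eta$, $\nm{\nabla a}_p\lesssim M$ and $\nm{\nabla^2a}_p\lesssim Mt^{-1/2}$. The Gagliardo-Nirenberg inequality and \eqref{smooth} yield, for some $\vartheta=\vartheta(p)\in(0,1)$,
\[
\nm{a(t)}_\infty\lesssim\eta^\vartheta M^{1-\vartheta},\qquad\nm{\nabla a(t)}_\infty\lesssim\min\big(Mt^{-3/(2p)},\ \eta\,t^{-5/4}\big).
\]
Since $p>3$, the last function tends to $0$ in $(L^1\cap L^2)(\R^+)$ as $\eta\to0$, by dominated convergence.
\end{proof}

\section{Estimates and decay of the Brinkman force}\label{s:force}

\subsection{The force exerted by the regular particles}\label{ss:trunc}
Let $\Pi$ be the projection of $\R^3$ onto the closed unit ball. We define $Q(t)$ by
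\[
\int_\Omega Q(t)\cdot\varphi\dd x:=\int_{\cG_t}\big(V_t-\Pi u(t,X_t)\big)\cdot\varphi(X_t)\,f^0\dd z.
\]
On $\cG_t$, \eqref{fall} gives $|V_t-\Pi u|\le3(1+|v|)\le27\langle z\rangle^3(1+t)^{-2}$. By \eqref{dens} and duality, $Q(t)$ is thus a function, with
\[
\nm{Q(t)}_2\lesssim\eta,\qquad\nm{Q(t)}_{L^2\cap L^\infty}\lesssim M(1+t)^{-2}.
\]
It follows that $\nm{Q(t)}_{L^2\cap L^4}\lesssim\min\big((\eta M)^{1/2},M(1+t)^{-2}\big)$. This function also tends to $0$ in $(L^1\cap L^2)(\R^+)$ as $\eta\to0$.

\emph{We now fix $\eta=\eta(p,M)$ so that $\nm Q_\YY\le\delta$ and Lemma \ref{lem:data} applies.} Let $U$ be the solution given by Proposition \ref{prop:NS} for this force $Q$. It satisfies
\begin{equation}\label{Usmall}
|U|\le\tfrac1{16},\qquad c_0\int_0^\infty\nm{\nabla U}_\infty\dd t\le\tfrac1{16}.
\end{equation}

\subsection{No particle is stopped}

\begin{proposition}\label{prop:main}
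We have $u=U$ and $\tau=\infty$ almost everywhere. Consequently,
\begin{equation}\label{unif}
\nm u_\XX\le\tfrac1{16},\qquad\nm{\nabla u}_{L^\infty(\R^+;L^2)}+\nm{(\nabla u,\nabla^2u,\partial_tu)}_{L^2(\R^+\times\Omega)}\lesssim M,
\end{equation}
and, for all $t\ge0$ and $\varphi\in L^2(\Omega)$,
\begin{equation}\label{unif2}
\nm{\rho(t)}_\infty\lesssim M(1+t)^{-3},\qquad\nm{\one_{t<\sigma}(1+|V_t|)\,\varphi(X_t)}_{f^0}\lesssim M^{1/2}\nm\varphi_2.
\end{equation}
\end{proposition}

\begin{proof}
Let $w:=u-U$ and fix $T>0$. In this proof $t\le T$, and $K$ denotes constants which may depend on $\eps$, $T$ and the solution. Their size plays no role, since we shall prove that $w=0$.

\smallskip\noindent\emph{Step 1: relative energy.} By \eqref{H1}, $U$ is an admissible test function in the equation for $u$, and the equation for $U$ can be multiplied by $u$ and by $U$. Combining these three identities with the energy inequality for $u$, as in \cite{Ser} or \cite[Chapter V]{Sohr}, we obtain
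\begin{equation}\label{rel}
\tfrac12\nm{w(t)}_2^2+\int_0^t\nm{\nabla w}_2^2\dd s\le\int_0^t\nm{\nabla U}_\infty\nm w_2^2\dd s+\int_0^t\!\!\int_\Omega(F-Q)\cdot w\dd x\dd s.
\end{equation}
By \eqref{rep}, with $u$ and $w$ evaluated at $(t,X_t)$ on the right-hand side,
\[
\int_\Omega(F-Q)\cdot w\dd x=\int_{\cG_t}(\Pi u-u)\cdot w\,f^0\dd z+\int_{\cB_t}(V_t-u)\cdot w\,f^0\dd z.
\]
As $U$ takes values in the unit ball, we have $(\Pi u-u)\cdot(u-U)\le0$. We also have $(V_t-u)\cdot w=(V_t-U)\cdot w-|w|^2\le(1+|V_t|)|w|$. Hence \eqref{crude} gives
\begin{equation}\label{bad1}
\int_\Omega(F-Q)\cdot w\dd x\le K\nm{\nabla w(t)}_2\,\nm{\one_{\cB_t}(1+|V_t|)}_{f^0}.
\end{equation}

\smallskip\noindent\emph{Step 2: the stopped particles are controlled by $w$.} Let $H:=w^*+|w|/\eps$, so that $\nm{H}_2\le K\nm w_{H^1}$ by \eqref{max}. From \eqref{Usmall} we get $(|u|-\frac14)_+\le|w|$, and therefore
\begin{equation}\label{hH}
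h\le c_0\nm{\nabla U}_\infty+H.
\end{equation}
Let $z\in\cB_t$. Then $\int_0^\tau h(s,X_s)\dd s=\frac18$, and $z\in\cG_s$ for all $s\le\tau$. So \eqref{Usmall} and \eqref{hH} imply
\[
1\le16\int_0^t\one_{\cG_s}H(s,X_s)\dd s.
\]
On the other hand, \eqref{Vbound} gives $1+|V_t|\le3(1+|v|)+\eps^{-1}\int_0^t|w(s,X_s)|\dd s$. We multiply the first term by the previous inequality and find
\[
\one_{\cB_t}(1+|V_t|)\le48\int_0^t\one_{\cG_s}(1+|v|)H(s,X_s)\dd s+\frac1\eps\int_0^t\one_{s<\sigma}|w(s,X_s)|\dd s.
\]
The point is that $H$ is evaluated only along particles which are still regular. We may thus apply \eqref{dens}, with $k=(1+|v|)^2f^0$, $r=\infty$ and $\varphi=H(s)^2$:
\[
\nm{\one_{\cG_s}(1+|v|)H(s,X_s)}_{f^0}\le2M^{1/2}\nm{H(s)}_2.
\]
Using \eqref{crude} for the other term, we deduce from Minkowski's inequality that
\begin{equation}\label{bad2}
\nm{\one_{\cB_t}(1+|V_t|)}_{f^0}\le K\int_0^t\nm{w(s)}_{H^1}\dd s.
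\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.} Let $y(t):=\nm{w(t)}_2^2+\int_0^t\nm w_{H^1}^2\dd s$. By \eqref{bad1}, \eqref{bad2} and the Cauchy-Schwarz inequality,
\[
\int_\Omega(F-Q)\cdot w\dd x\le K\nm{\nabla w(t)}_2\,y(t)^{1/2}\le\tfrac12\nm{\nabla w(t)}_2^2+Ky(t).
\]
Then \eqref{rel} yields $y(t)\le K\int_0^t(1+\nm{\nabla U}_\infty)\,y\dd s$, so $y=0$ by Gr\"onwall's lemma.

As $T$ is arbitrary, $u=U$ on $\R^+$, and Proposition \ref{prop:NS} gives \eqref{unif}. Now $H=0$, so \eqref{hH} shows that $\int_0^\infty h(s,X_s)\dd s\le\frac1{16}$. Thus $\tau=\infty$ and $\cG_t=\{t<\sigma\}$. Finally, \eqref{unif2} follows from \eqref{rep}, \eqref{fall} and \eqref{dens} with $r=\infty$, for $k=\langle z\rangle^3f^0$ and $k=(1+|v|)^2f^0$ respectively.
\end{proof}

\subsection{Convergence of the Brinkman force when $\eps\to0$}

\begin{lemma}\label{lem:G}
The field $G=F+\rho e_3$ satisfies $\nm G_{L^2(\R^+\times\Omega)}\lesssim M^2\eps^{1/2}$.
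\end{lemma}

\begin{proof}
For a smooth function $\varphi$, an integration by parts gives
\[
\frac1\eps\int_0^te^{-(t-s)/\eps}\varphi(s,X_s)\dd s=\varphi(t,X_t)-e^{-t/\eps}\varphi(0,x)-\int_0^te^{-(t-s)/\eps}(\partial_s\varphi+V_s\cdot\nabla\varphi)(s,X_s)\dd s.
\]
By \eqref{unif2}, each term is continuous in $\varphi$, from $H^1((0,t)\times\R^3)$ to $L^2(\one_{t<\sigma}f^0\dd z)$. The identity therefore holds for $\varphi=u$ on $\{t<\sigma\}$. Inserting it in \eqref{V}, we get on this set
\[
Y_t:=V_t+e_3-u(t,X_t)=e^{-t/\eps}\big(v+e_3-u^0(x)\big)-\int_0^te^{-(t-s)/\eps}(\partial_su+V_s\cdot\nabla u)(s,X_s)\dd s.
\]
By \eqref{rep} and the Cauchy-Schwarz inequality in $v$, we have $\nm{G(t)}_2\le\nm{\rho(t)}_\infty^{1/2}\nm{\one_{t<\sigma}Y_t}_{f^0}$. Since $|u^0|\le1$, Assumption \ref{A1} and \eqref{unif2} lead to
\[
\nm{G(t)}_2\lesssim Me^{-t/\eps}+M\int_0^te^{-(t-s)/\eps}\big(\nm{\partial_su}_2+\nm{\nabla u}_2\big)\dd s.
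\]
Young's inequality and \eqref{unif} bound the $L^2(\R^+)$ norm of the right-hand side by a constant times $M\eps^{1/2}+M^2\eps$.
\end{proof}

\section{Convergence towards the Boussinesq-Navier-Stokes system}\label{s:conv}

We restore the index $\eps$. By Proposition \ref{prop:main}, $(u_\eps,\rho_\eps)$ is a strong solution of \eqref{pert} with $G=G_\eps$.

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
By \eqref{unif} and \eqref{unif2}, $(u_\eps)$ is bounded in $H^1((0,T)\times\Omega)$ for every $T$, and $(\rho_\eps)$ is bounded in $L^\infty(\R^+\times\Omega)$. Rellich's theorem and a diagonal extraction give a subsequence along which $u_\eps\to u$ in $L^2_{\rm loc}([0,\infty)\times\overline\Omega)$ and $\rho_\eps\rightharpoonup\rho\ge0$ weakly-$*$. The products $u_\eps\otimes u_\eps$ and $\rho_\eps u_\eps$ then converge in the sense of distributions, and $G_\eps\to0$ by Lemma \ref{lem:G}. So we can pass to the limit in the weak formulation of \eqref{pert}, initial data included. The bounds \eqref{unif} hold for $u$ by weak lower semicontinuity, and $\rho^0\in L^1\cap L^\infty$ by Assumption \ref{A1}. Thus $(u,\rho)$ is a strong solution of \eqref{BNS}.
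\end{proof}

\subsection{Rates of convergence}

\begin{lemma}\label{lem:stab}
Let $(u_1,\rho_1)$ be a strong solution of \eqref{pert}, with $G\in L^2(\R^+\times\Omega)$, $\rho_1\in L^\infty_{\rm loc}(\R^+;L^2)$ and $\int_0^\infty\nm{\nabla u_1}_\infty\dd t\le\frac12$. Let $(u_2,\rho_2)$ be a strong solution of \eqref{BNS}. Set $w:=u_1-u_2$, $\theta:=\rho_1-\rho_2$ and $m:=\nm{\rho_2^0}_\infty$. Then, for all $t\ge0$,
\[
\nm{w(t)}_2+\nm{\theta(t)}_{H^{-1}}\lesssim e^{(3+m)t}\big(\nm{w(0)}_2+\nm{\theta(0)}_{H^{-1}}+\nm G_{L^2(\R^+\times\Omega)}\big).
\]
\end{lemma}

\begin{proof}
Fix $t>0$ and $\varphi\in C_c^\infty(\Omega)$. For $i=1,2$, let $\Phi^i_{s\to t}$ be the flow of the divergence free field $u_i-e_3\in L^1_{\rm loc}(\R^+;W^{1,\infty}(\R^3))$. The function $\psi_i(s):=\varphi\circ\Phi^i_{s\to t}$ solves
\[
\partial_s\psi_i+(u_i-e_3)\cdot\nabla\psi_i=0,\qquad\psi_i(t)=\varphi.
\]
The field equals $-e_3$ on $\{x_3\le0\}$, so this region is invariant for the forward flow. Hence $\psi_i$ has compact support in $[0,t]\times\Omega$. It is Lipschitz in $x$ and $\partial_s\psi_i\in L^1(0,t;L^\infty)$, so it is an admissible test function, by mollification.

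Testing the equation for $\rho_2$ with $\psi_2$ gives $\int\rho_2(t)\varphi=\int\rho_2^0\psi_2(0)$. The flow preserves the measure, so $\nm{\rho_2(t)}_r\le\nm{\rho^0_2}_r$ for $r=2,\infty$. Next, we test
\[
\partial_t\theta+\dv[\theta(u_1-e_3)]=-\dv(G+\rho_2w)
\]
with $\psi_1$, and find
\[
\int_\Omega\theta(t)\varphi\dd x=\int_\Omega\theta(0)\psi_1(0)\dd x+\int_0^t\!\!\int_\Omega(G+\rho_2w)\cdot\nabla\psi_1\dd x\dd s.
\]
The map $\Phi^1_{s\to t}$ preserves the measure and is $e^{1/2}$-Lipschitz, so $\nm{\psi_1(s)}_{H^1}\le2\nm\varphi_{H^1}$. Therefore
\[
\nm{\theta(t)}_{H^{-1}}\le2\Theta(t),\qquad\Theta(t):=\nm{\theta(0)}_{H^{-1}}+\int_0^t\big(\nm G_2+m\nm w_2\big)\dd s.
\]

We turn to $w$, which solves $\partial_tw+Aw=\mathbb P\big[G-\theta e_3-(u_2\cdot\nabla)w-(w\cdot\nabla)u_1\big]$ in $L^2_{\rm loc}(\R^+;L^2)$. With $g:=\nm{\nabla u_1}_\infty$, the energy identity gives
\[
\frac12\frac{\mathrm d}{\mathrm dt}\nm w_2^2+\nm{\nabla w}_2^2\le g\nm w_2^2+\big(\nm G_2+2\Theta\big)\nm w_{H^1},
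\]
whence $\frac{\mathrm d}{\mathrm dt}\nm w_2^2\le2(1+g)\nm w_2^2+\nm G_2^2+4\Theta^2$. We also have $\frac{\mathrm d}{\mathrm dt}\Theta^2\le\Theta^2+\nm G_2^2+m(\Theta^2+\nm w_2^2)$. So $y:=\nm w_2^2+\Theta^2$ satisfies
\[
y'\le(5+m+2g)\,y+2\nm G_2^2,
\]
and we conclude by Gr\"onwall's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
By \eqref{unif} and \eqref{unif2}, and since $\rho_\eps\in L^\infty_{\rm loc}L^1$, Lemma \ref{lem:stab} applies to $(u_1,\rho_1)=(u_\eps,\rho_\eps)$ and $(u_2,\rho_2)=(u,\rho)$. It remains to insert the bound on $G_\eps$ from Lemma \ref{lem:G}.
\end{proof}

\begin{remark}\label{rem:unique}
The limit in Theorem \ref{thm:conv} satisfies $\int_0^\infty\nm{\nabla u}_\infty\dd t\le\frac1{16}$, and $\rho\in L^\infty L^2$ by the proof above. By Lemma \ref{lem:stab} with $G=0$, it is the only strong solution with data $(u^0,\rho^0)$. Hence the whole family $(u_\eps,\rho_\eps)$ converges.
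\end{remark}

\appendix

\section{The Stokes semigroup on the half-space}\label{app:S}

We use the following classical facts \cite{Ukai,BM}. For $1<r<\infty$, the projection $\mathbb P$ is bounded on $L^r(\Omega)$, and $e^{-tA}$ is a bounded analytic semigroup on $L^r_{\dv}$. In particular, $\nm{A^\alpha e^{-tA}\varphi}_r\le C_rt^{-\alpha}\nm\varphi_r$ for $\alpha\in\{0,\frac12,1\}$. Moreover,
\[
\nm{\nabla\varphi}_r\le C_r\nm{A^{1/2}\varphi}_r\ \text{ on }D(A_r^{1/2}),\qquad\nm{\nabla^2\varphi}_r\le C_r\nm{A\varphi}_r\ \text{ on }D(A_r).
\]
By the Gagliardo-Nirenberg inequality and the semigroup property, it follows that
\begin{equation}\label{smooth}
\nm{\nabla^ke^{-tA}\varphi}_\infty\lesssim t^{-\frac k2-\frac3{2r}}\nm\varphi_r,\qquad k\in\{0,1\},\quad r\in\{2,4\},\quad\varphi\in L^r_{\dv}.
\end{equation}
Finally, let $u^0\in H^1_{0,\dv}$ and $N\in(L^1\cap L^2)(\R^+;L^2)$. Then $U=e^{-tA}u^0+\mathcal IN$ solves $\partial_tU+AU=\mathbb PN$, and the energy estimates obtained by multiplying by $U$ and by $AU$ give (see \cite[Chapter IV]{Sohr})
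\begin{equation}\label{L2}
\nm{\nabla U}_{L^\infty(\R^+;L^2)}+\nm{(\nabla U,\nabla^2U,\partial_tU)}_{L^2(\R^+\times\Omega)}\lesssim\nm{u^0}_{H^1}+\nm N_{(L^1\cap L^2)(\R^+;L^2)}.
\end{equation}

\section{Uniqueness for the linear Vlasov equation with absorption}\label{app:V}

For a given $u$ as in Definition \ref{def:weak}, the problem \eqref{weakV} has at most one solution in $L^\infty_{\rm loc}(\R^+;L^1\cap L^\infty)$. This is standard (see \cite[Appendix A.1]{E}); we recall a proof.

Let $d$ be the difference of two solutions, extended by zero for $x_3<0$. It solves $\partial_td+\dv_z(bd)=0$ in $\R^6\setminus S$, with zero initial datum. So does $|d|$, by the renormalization property of Sobolev vector fields \cite[Section II]{DPL}, which is local. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The function $\zeta_\lambda:=1-\chi(x_3/\lambda)\chi(v_3/\lambda)$ vanishes near $S$, and for $x_3>0$,
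\[
b\cdot\nabla_z\zeta_\lambda\lesssim\big(1+|b|/\lambda\big)\one_{\{0<x_3<2\lambda,\ 0<v_3<2\lambda\}}.
\]
The right-hand side tends to $0$ in $L^1_{\rm loc}([0,\infty)\times\R^6)$ as $\lambda\to0$. We test the equation for $|d|$ with $\zeta_\lambda\,\chi(|z|/R)$, then let $\lambda\to0$, and finally let $R\to\infty$ using \eqref{growth}. This gives $\int|d(t)|\dd z\le0$ for a.e.\ $t$.

\end{document}
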